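\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{A multi-class traffic flow model with metric interaction and overtaking:
micro-macro and nonlocal-to-local limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study vehicles with $n$ different free speeds, which overtake each other and interact through a discontinuous one-sided exponential kernel. As the number of vehicles grows and the look-ahead distance shrinks, this deterministic system converges to the unique entropy solution of an $n\times n$ system of conservation laws. The result holds for large data and for all times, through shocks, with no preparation of the initial positions. It includes the regime in which a driver sees only a bounded number of vehicles, where a different flux appears. We deduce the strong nonlocal-to-local limit for the corresponding multi-class non-local system. The proof rests on a family of exact conservation laws of the particle system.
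\end{abstract}

{\bf Keywords:} Multi-class traffic flow, non-local velocity, micro-macro limits, singular limits, Temple systems.

{\bf AMS:} Primary: 35L65; Secondary: 35Q70, 82C22, 90B20.

\section{Introduction}

The subject of this paper is the traffic model with metric interaction of Blandin and Goatin \cite{BG}, in the particle form proposed by Goatin and Rossi \cite{GR}. We allow the drivers to have different free speeds, and we determine the macroscopic behaviour of the model when the look-ahead distance tends to zero.

For a single class of drivers much is known. At fixed look-ahead distance, the particles converge to a non-local equation \cite{GR}. Convergence of that equation to the Lighthill-Whitham-Richards model was proved for exponential kernels \cite{BS,CCDKP}, for convex kernels \cite{CCMS}, and recently for general monotone kernels \cite{CDH,KP}. Follow-the-leader systems converge to the same model \cite{DR,HR}. These results depend on scalar tools, such as maximum and comparison principles.

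Real traffic is heterogeneous, and it is described by multi-class systems, local \cite{BC} or non-local \cite{CG}. For systems, the local limit has been established when the equations are coupled only through source terms \cite{CK}, and for Aw-Rascle-Zhang type models, in which one density carries a marker (see \cite{ACCGK} and the work of Marconi and Spinolo reviewed there). At the microscopic level, \cite{CF} derives a scalar equation from heterogeneous drivers who never overtake. In these results, the fluxes do not couple two genuinely nonlinear families. Outside traffic, systems have been derived from hard rods \cite{BDS}, whose limit has no shocks, and, along subsequences, from a stochastic lattice gas with added stirring \cite{FT}.

Our model is the following. Fix free speeds $v_1<\dots<v_n$, and set $V=v_n-v_1$ and $\kappa_*=\min_i(v_{i+1}-v_i)$, with $\kappa_*=\infty$ if $n=1$. Vehicle $a\in\{1,\dots,N\}$ has free speed $\nu_a\in\{v_1,\dots,v_n\}$ and obeys
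\begin{equation}\label{e-micro}
\dot x_a=\nu_a-W^N(t,x_a),\qquad W^N(t,x)=\frac1N\sum_{a'=1}^N w_\eta(x_{a'}(t)-x),\qquad
w_\eta(z)=\frac{e^{-z/\eta}}{\eta}\,\mathbf 1_{z>0}.
\end{equation}
The jump of the kernel is not smoothed. A vehicle just ahead reduces the speed by $1/(N\eta)$. If this number is less than $\kappa_*$, faster vehicles overtake slower ones, and \eqref{e-micro} has a unique piecewise $C^1$ solution (Lemma \ref{l-overtake}). Write $\rho=(\rho_1,\dots,\rho_n)$ for the class densities and $r=\sum_i\rho_i$. The non-local and the local macroscopic models are
\begin{align}
&\pt\rho_i+\px\big(\rho_i(v_i-W)\big)=0,\qquad W(t,x)=\int_x^\infty w_\eta(y-x)\,r(t,y)\,dy,\label{e-nonlocal}\\
&\pt\rho_i+\px\big(\rho_i(v_i-r)\big)=0.\label{e-local}
\end{align}
System \eqref{e-local} is of Temple class \cite{Temple}. It has $n$ genuinely nonlinear families, and it is not strictly hyperbolic. For $n=2$ it is equivalent to the Leroux system of \cite{FT}; see also \cite{SZ}.

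If $1/(N\eta)$ tends to a positive limit $\kappa$, the flux changes. For $0\le\kappa<\kappa_*$ let
\[
I_i=[v_i,v_i+\kappa],\qquad \Xi=\R\setminus\bigcup_iI_i,\qquad
\ell_i(\xi)=\int_0^1\frac{d\theta}{v_i+\theta\kappa-\xi},\qquad
A(\xi,\rho)=\sum_i\rho_i\ell_i(\xi)-1 .
\]
For $\kappa=0$ we put $F^0_i(\rho)=\rho_i(v_i-r)$. For $\kappa>0$ and $\rho\in(0,\infty)^n$, the function $A(\cdot,\rho)$ has exactly $n$ zeros in $\Xi$, located as $\xi_1<I_1<\xi_2<\dots<\xi_n<I_n$. We define $F^\kappa(\rho)$ by the linear system
\begin{equation}\label{e-flux}
\sum_iF^\kappa_i(\rho)\,\ell_i(\xi_k)=\xi_k,\qquad k=1,\dots,n,
\end{equation}
which is invertible by Lemma \ref{l-interlace}. In both cases we set $B(\xi,\rho)=\sum_iF_i^\kappa(\rho)\ell_i(\xi)-\xi$. The limit problem is
\begin{equation}\label{e-cauchy}
\pt\rho+\px F^\kappa(\rho)=0,\qquad\rho(0,\cdot)=\rho^0,
\end{equation}
under the following hypothesis.
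\begin{framed}
\noindent{\bf (H):} $0\le\kappa<\kappa_*$. The functions $\rho_i^0\ge0$ are integrable, with masses $m_i$ and $\sum_im_i=1$. If $\kappa>0$, each $\rho^0_i$ and $1/\rho_i^0$ is locally bounded.
\end{framed}

\begin{definition}\label{d-sol}
A non-negative $\rho$ is a \emph{weak solution} of \eqref{e-cauchy} if $\rho_i(t,\cdot)$ has mass $m_i$, the functions $\phi_i(t,x)=\int_{-\infty}^x\rho_i(t,y)\,dy$ are continuous for $t\ge0$ and locally Lipschitz for $t>0$, $\rho(0,\cdot)=\rho^0$, and $\pt\phi+F^\kappa(\rho)=0$ a.e. If $\kappa>0$, we also require each $1/\rho_i$ to be locally bounded for $t>0$. It is an \emph{entropy solution} if, in the sense of distributions for $t>0$,
\begin{equation}\label{e-entropy}
\pt|A(\xi,\rho)|+\px\big(\operatorname{sgn}A(\xi,\rho)\,B(\xi,\rho)\big)\le0\qquad\text{for all }\xi\in\Xi.
\end{equation}
\end{definition}

For $n=1$ these are Kru\v zkov's inequalities. In general they are the kinetic entropy inequalities familiar from chromatography \cite{JPP}. We write $\phi^0=\phi(0,\cdot)$, and we describe the particles by
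\[
\phi_i^N(t,x)=\frac1N\,\#\{a:\ \nu_a=v_i,\ x_a(t)\le x\}.
\]
Our main result is the micro-macro limit.

\begin{theorem}\label{t-main}
Under {\bf (H)}, problem \eqref{e-cauchy} has a unique entropy solution $\rho$, and $r\le2t^{-1/2}+4V+\kappa$. Let $\eta=\eta_N\to0$ with $1/(N\eta_N)\to\kappa$. Take any distinct initial positions such that $\phi^N(0,\cdot)\to\phi^0$ uniformly. Then the solutions of \eqref{e-micro} satisfy
\[
\phi^N\to\phi\quad\text{uniformly on }[0,T]\times\R,\text{ for every }T>0.
\]
If $\kappa=0$, moreover, $W^N\to r$ strongly in $L^2((s,T)\times\R)$ for $0<s<T$.
\end{theorem}

The second result is the nonlocal-to-local limit.

\begin{theorem}\label{t-local}
Let $\rho^0$ be non-negative, bounded, compactly supported and of total mass one. For each $\eta>0$, system \eqref{e-nonlocal} has a unique distributional solution $\rho^\eta$ with datum $\rho^0$ that is bounded on bounded time intervals. As $\eta\to0$, every $\rho_i^\eta$ converges strongly in $L^2((0,T)\times\R)$ to the $i$-th component of the entropy solution of \eqref{e-local}.
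\end{theorem}

No smallness, bounded variation or strict hyperbolicity is assumed, and vacuum is allowed when $\kappa=0$. The condition $N\eta\to\infty$ cannot be dropped in order to obtain \eqref{e-local}: for $n=1$ one finds $F^\kappa(\rho)=\rho\,\big(v_1-\kappa/(e^{\kappa/\rho}-1)\big)$. On the other hand, the proof uses both the exponential kernel and the speed law $v_i-W$. Other kernels and the multiplicative law $v_i(1-W)$ of \cite{CG} are not covered, and we obtain no convergence rate.

The main ingredient is a one-parameter family of exact conservation laws of Hopf-Cole type, which survives overtaking. For complex values of the parameter it gives a density bound independent of $N$ and $\eta$, through a differential inequality in the spirit of Li and Yau \cite{LY}. For real values it gives a maximum principle that selects the entropy solution. Working with the primitives $\phi$ is classical in traffic theory \cite{Daganzo}, and was used for the scalar local limit in \cite{KP}.

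The article is organized as follows. Section \ref{s-count} collects properties of the flux. Section \ref{s-unique} proves uniqueness for \eqref{e-cauchy}. The particle system and Theorem \ref{t-main} are treated in Section \ref{s-micro}, and Theorem \ref{t-local} in Section \ref{s-local}.

\section{Counting functions and the limit flux}\label{s-count}

In this section we show that \eqref{e-cauchy} amounts to a family of transport equations with ordered speeds. We will use that $\ell_i(\xi)$ has the sign of $v_i-\xi$, that $|\ell_i|$ and $\ell_i'$ blow up at the ends of $I_i$, and that
\begin{equation}\label{e-ell}
\ell_i'(\xi)=\frac1{(v_i-\xi)(v_i+\kappa-\xi)}>0,\qquad
\ell_i(\xi)\le(v_n+\kappa-\xi)\,\ell_i'(\xi)\quad\text{if }\xi<v_n .
\end{equation}

\subsection{Properties of the flux}

\begin{lemma}\label{l-interlace}
Let $\xi_1<I_{i_1}<\xi_2<\dots<\xi_p<I_{i_p}$. The matrix $(\ell_{i_j}(\xi_k))_{j,k}$ is invertible, and there are $c_k>0$ with $\sum_kc_k\ell_{i_j}(\xi_k)=1$ for all $j$.
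\end{lemma}
\begin{proof}
Suppose that $\sum_kc_k\ell_{i_j}(\xi_k)=\theta$ for all $j$. Then $h(s)=\theta-\sum_kc_k/(s-\xi_k)$ has mean zero on $I_{i_j}$, so it vanishes at some $s_j\in I_{i_j}$. If $\theta=0$, the numerator of $h$ has degree less than $p$, hence $c=0$. If $\theta=1$, then $h(s)=\prod_k(s-s_k)/(s-\xi_k)$. By interlacing, its residues $-c_k$ are negative.
\end{proof}

\begin{lemma}\label{l-speed}
There is a function $u(\xi,\rho)$, continuous, and non-decreasing in $\xi\in\Xi$, such that
\[
B=uA,\qquad(\xi-v_i)\big(u\rho_i-F_i^\kappa(\rho)\big)\ge0\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
For $\kappa=0$, a direct computation gives $u=\xi-r$. Let $\kappa>0$. The zeros of $A$ are simple and are zeros of $B$, so $u=B/A$ is continuous. It tends to $F_i^\kappa/\rho_i$ at both ends of $I_i$, and to $\pm\infty$ as $\xi\to\pm\infty$. It therefore suffices to show that $u$ takes each value $c\notin\{u(\xi_1),\dots,u(\xi_n)\}$ at most once.

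If not, the function
\[
B-cA=\int\frac{\sigma(s)}{s-\xi}\,ds-\xi+c,\qquad\sigma=\sum_i\frac{F_i^\kappa-c\rho_i}{\kappa}\,\mathbf 1_{I_i},
\]
has $n+2$ distinct zeros $\zeta_l\in\Xi$. Let $Q(s)=\prod_l(s-\zeta_l)$, and let $P$ be a polynomial of degree at most $n-1$. Then $P/Q=\sum_l\alpha_l/(s-\zeta_l)$ with $\sum_l\alpha_l=\sum_l\alpha_l\zeta_l=0$, and so $\int\sigma P/Q=0$. We can choose $P$ without zeros on the $n$ intervals $I_i$ and such that $\sigma P/Q\ge0$. Thus $\sigma=0$, and $B-cA=c-\xi$ has only one zero, a contradiction.
\end{proof}

\subsection{Ordered counting functions}

A \emph{counting function} is a map $\phi=(\phi_1,\dots,\phi_n)$, continuous for $t\ge0$ and locally Lipschitz for $t>0$, such that $\phi_i(t,\cdot)$ is non-decreasing with limits $0$ and $m_i$ at $\mp\infty$. By Dini's theorem, these limits are locally uniform in $t\ge 0$. We write $\rho=\px\phi$ and, for $\xi\in\Xi$,
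\[
b_\xi=\sum_i\phi_i\ell_i(\xi)-x+\xi t,\qquad
\beta_\xi=\partial_\xi b_\xi=\sum_i\phi_i\ell_i'(\xi)+t .
\]
Then $\px b_\xi=A(\xi,\rho)$ and $\px\beta_\xi\ge0$. We call $\phi$ \emph{ordered} if at a.e.\ point there is a non-decreasing function $\Xi\ni\xi\mapsto u_\xi$ with
\begin{equation}\label{e-ordered}
\pt b_\xi+u_\xi\px b_\xi=0,\qquad(\xi-v_i)(\pt\phi_i+u_\xi\px\phi_i)\ge0\quad\text{for all }i.
\end{equation}
By Lemma \ref{l-speed}, the counting function of a weak solution is ordered. For any ordered $\phi$,
\begin{equation}\label{e-jac}
\pt b_\xi\,\px\beta_\xi-\px b_\xi\,\pt\beta_\xi\ge0\quad\text{a.e.}
\end{equation}
Indeed, the left side equals $(\px b_\xi)^2\partial_\xi u_\xi$ where $\px b_\xi\ne0$, and it vanishes elsewhere. We will often use the identity
\begin{equation}\label{e-parts}
\frac d{dt}\int h\,\px k\,dx=\int(\pt h\,\px k-\px h\,\pt k)\,dx .
\end{equation}
It holds, by mollification, for locally Lipschitz $h,k$ such that $h$ or $\nabla k$ has compact support in $x$, locally uniformly in $t$.

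\section{Entropy solutions of the limit system}\label{s-unique}

For strictly hyperbolic Temple systems, Bressan and Goatin \cite{BrG} proved uniqueness of bounded solutions satisfying an Oleinik condition. Neither assumption is available here, so we prove the statement that we need.

\begin{proposition}\label{p-unique}
Let {\bf (H)} hold. Let $\phi$ be the counting function of an entropy solution of \eqref{e-cauchy}, and $\tilde\phi$ that of any weak solution. Then $\sum_i\phi_i\le\sum_i\tilde\phi_i$, and equality holds everywhere only if $\phi=\tilde\phi$. In particular, there is at most one entropy solution.
\end{proposition}

In words, the entropy solution lets the largest number of vehicles pass each point by each time. The proof is given in Section \ref{s-proofunique}, after two preliminary estimates.

\subsection{An estimate for weak solutions}

\begin{lemma}\label{l-weak}
Fix an ordered counting function and a point $P=(t,x)$ with $t>0$. Put $g(\xi,y)=b_\xi(0,y)-b_\xi(P)$. If $\xi\in\Xi$, $\xi<v_n$ and $\partial_\xi g(\xi,y)>0$, then
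\[
g(\xi,y)\le2(v_n+\kappa-\xi)\,\partial_\xi g(\xi,y).
\]
\end{lemma}
\begin{proof}
We omit the index $\xi$. By assumption, the interval $J=(\beta(P),\beta(0,y))$ is not empty. Take $\chi\in C_c^\infty(J)$ with $\chi\ge0$ and $\int\chi=1$. For $0\le s\le t$ we have $\beta(s,-\infty)=s\le\beta(P)$ and $\beta(s,+\infty)\ge\beta(0,y)$. Hence $\chi(\beta)\px\beta(s,\cdot)$ is a probability density, supported in a fixed compact set. By \eqref{e-parts} and \eqref{e-jac}, the mean of $b(s,\cdot)$ against this density is non-decreasing in $s$. Letting $s\to0$, we find $y'$ and $x'$ with
\[
\beta(0,y')\in J,\qquad\beta(t,x')\in J,\qquad b(0,y')\le b(t,x').
\]
Necessarily $y'<y$ and $x'>x$. By \eqref{e-ell}, an increment of $b$ over a space interval is at most $v_n+\kappa-\xi$ times the increment of $\beta$. Therefore
\[
g(\xi,y)\le[b(0,y)-b(0,y')]+[b(t,x')-b(t,x)]\le2(v_n+\kappa-\xi)\,|J|.\qedhere
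\]
\end{proof}

\subsection{Backward level points of entropy solutions}

The next lemma is a variant of the interaction functionals of Glimm and Bony \cite{Bony}.

\begin{lemma}\label{l-bony}
Let $\mu_1,\dots,\mu_m\ge0$ and $a_1,\dots,a_m$ be locally bounded on $(0,\infty)\times\R$, with $\pt\mu_l+\px(a_l\mu_l)\le0$. Assume that the $\mu_l$ have compact support in $x$, locally uniformly in $t$. Let $E$ be a set of pairs $(l,l')$, $l\neq l'$, such that $a_l\ge a_{l'}$ a.e.\ on $\{\mu_l\mu_{l'}>0\}$. Put $O=\{z\in\R^m:z_l<z_{l'}\text{ for }(l,l')\in E\}$. Then $t\mapsto\int_O\prod_l\mu_l(t,z_l)\,dz$ agrees a.e.\ with a non-increasing function.
\end{lemma}
\begin{proof}
Mollifying each factor, we see that $\mu=\prod_l\mu_l(t,z_l)$ satisfies $\pt\mu+\sum_l\partial_{z_l}(a_l(t,z_l)\mu)\le0$. Test this inequality with $\prod_E\theta((z_{l'}-z_l)/h)$, where $\theta$ is smooth and non-decreasing, $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. The time derivative of the resulting integral is at most
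\[
C\sum_E\iint\frac1h\,\theta'\Big(\frac{z'-z}h\Big)\big(a_{l'}(t,z')-a_l(t,z)\big)_+\,\mu_l(t,z)\mu_{l'}(t,z')\,dz\,dz'.
\]
As $h\to0$ this converges, boundedly, to $C\sum_E\int(a_{l'}-a_l)_+\mu_l\mu_{l'}\,dz=0$.
\end{proof}

\begin{lemma}\label{l-feet}
Let $\phi$ be the counting function of an entropy solution, differentiable at $P=(t,x)$, $t>0$. There are a dense set $\Xi_0\subset\Xi$ and a non-increasing map $Y:\Xi_0\to\R$ such that
\begin{equation}\label{e-feet}
b_\xi(0,Y(\xi))=b_\xi(P),\qquad(v_i-\xi)\big(\phi_i^0(Y(\xi))-\phi_i(P)\big)\ge0\quad\text{for all }i.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Xi_0$ be the set of rational $\xi\in\Xi$ with $\px b_\xi(P)\neq0$. This excludes finitely many rationals of $\Xi$. Fix $\xi_1<\dots<\xi_m$ in $\Xi_0$ and $\eps>0$, and let $\chi(s)=(\eps-|s|)_+$. Consider
\[
\mu_l=\chi\big(b_{\xi_l}-b_{\xi_l}(P)\big)\,|\px b_{\xi_l}|,\qquad
\mu_i^\pm=\chi\big(\phi_i-\phi_i(P)\mp2\eps\big)\,\rho_i .
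\]
We discard $\mu_i^-$ if $\phi_i(P)\le3\eps$, and $\mu_i^+$ if $\phi_i(P)\ge m_i-3\eps$. The remaining densities have compact support in $x$. By \eqref{e-entropy} and \eqref{e-ordered}, $\mu_l$ is a subsolution with speed $u(\xi_l,\rho)$. The density $\mu_i^\pm$ is conserved with speed $F_i^\kappa/\rho_i$, which we take to be $v_i-r$ if $\kappa=0$. By Lemma \ref{l-speed}, we may apply Lemma \ref{l-bony} to the set $O$ defined by
\[
z_m<\dots<z_1,\qquad z_i^-<z_l\ \text{ if }\xi_l<v_i,\qquad z_l<z_i^+\ \text{ if }\xi_l>v_i .
\]

The integral over $O$ is positive at all times near $t$. Indeed, $\mu_i^-$ and $\mu_i^+$ then have positive mass, located to the left and to the right of a fixed neighbourhood of $x$. Also, for small $h$, the function $b_{\xi_l}$ is not constant on $[x+2^{-l}h,x+2^{1-l}h]$, so $\mu_l$ has positive mass there.

The integral is therefore positive at a.e.\ time $s<t$. At such a time there are points $z_m<\dots<z_1$ with
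\[
|b_{\xi_l}(s,z_l)-b_{\xi_l}(P)|\le\eps,\qquad
\operatorname{sgn}(v_i-\xi_l)\big(\phi_i(s,z_l)-\phi_i(P)\big)\ge-3\eps .
\]
The second inequality is trivial when the corresponding density was discarded. The points stay bounded, because $b_\xi+x$ is bounded. Let $s\to0$ and $\eps\to0$, and then exhaust $\Xi_0$ by a diagonal argument.
\end{proof}

\subsection{Proof of Proposition \ref{p-unique}}\label{s-proofunique}

Let $\phi$ be differentiable at $P=(t,x)$, $t>0$, and assume that $\delta=\phi(P)-\tilde\phi(P)$ is not zero. It suffices to show that $\sum_i\delta_i<0$. Set $\Sigma=\{i:\delta_i\ne0\}$ and $\Delta(\xi)=\sum_{i\in\Sigma}\delta_i\ell_i(\xi)$.

We claim that, for each $k\in\Sigma$, the component $\Gamma$ of $\R\setminus\bigcup_{i\in\Sigma}I_i$ just to the left of $I_k$ contains a point $\xi_k$ with $\Delta(\xi_k)\le0$. Lemma \ref{l-interlace} then gives $\sum_i\delta_i=\sum_kc_k\Delta(\xi_k)\le0$, and equality would force $\delta=0$.

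Suppose instead that $\Delta>0$ on $\Gamma$. Let $g$ be the function of Lemma \ref{l-weak} for $\tilde\phi$, and $Y$ the map of Lemma \ref{l-feet} for $\phi$. For $\xi\in\Xi_0$ we have $g(\xi,Y(\xi))=\Delta(\xi)$. Define
\[
q_i(\xi)=\phi_i^0(Y(\xi))-\tilde\phi_i(P),\qquad
D(\xi)=(\partial_\xi g)(\xi,Y(\xi))=\sum_iq_i(\xi)\ell_i'(\xi)-t .
\]
Each $q_i$ is bounded and non-increasing. By \eqref{e-feet}, $q_i\ge\delta_i$ to the left of $I_i$ and $q_i\le\delta_i$ to its right.

Since $\Delta>0$ on $\Gamma$, we have $\delta_k>0$, and so $D>0$ near the right end of $\Gamma$. If the left end is adjacent to $I_j$, then $\delta_j<0$, and $D<0$ near that end. If the left end is $-\infty$, then $D\to-t$ there. Hence
\[
\xi_0=\sup\{\xi\in\Gamma\cap\Xi_0:D(\xi)\le0\}
\]
belongs to $\Gamma$. Below, $\xi\le\xi_0$ tends to $\xi_0$ along a sequence with $D(\xi)\le0$.

\emph{Case 1: $\xi_0\in\Xi$ or $\kappa=0$.} Let $\xi'\downarrow\xi_0$ in $\Xi_0$. Then $D(\xi')>0$, and Lemma \ref{l-weak} shows that $D(\xi')$ stays above a positive constant. On the other hand, for every $i$,
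\[
\limsup\big(q_i(\xi')\ell_i'(\xi')-q_i(\xi)\ell_i'(\xi)\big)\le0 .
\]
If $v_i\ne\xi_0$, this follows from the monotonicity of $q_i$. If $v_i=\xi_0$, then $\delta_i=0$ and $q_i(\xi')\le0\le q_i(\xi)$. Thus $\limsup(D(\xi')-D(\xi))\le0$, a contradiction.

\emph{Case 2: $\kappa>0$ and $\xi_0\notin\Xi$.} Then $\xi_0=v_j$ with $\delta_j=0$. From $D(\xi)\le0$ we get $0\le q_j(\xi)\le C/\ell_j'(\xi)\to0$. So the monotone limit $y_0=\lim Y(\xi)$ satisfies $\phi_j^0(y_0)=\tilde\phi_j(P)$. By {\bf (H)}, $\phi_j^0$ is strictly increasing. Hence $\partial_\xi g(\xi,y)\to+\infty$ for each $y>y_0$.

Given $\eps>0$, we can therefore find $y(\xi)>Y(\xi)$ with $y(\xi)\to y_0$ and $(\partial_\xi g)(\xi,y(\xi))=\eps$. The $j$-th term of $g$ increases with $y$, and the other terms have bounded coefficients. Thus $g(\xi,y(\xi))\ge\Delta(\xi)-o(1)$. Lemma \ref{l-weak} now gives $\Delta(v_j)\le C\eps$ for every $\eps$, again a contradiction. \qed

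\section{The finite dimensional system: the micro-macro limit}\label{s-micro}

In Sections \ref{s-exact} and \ref{s-bound} we fix $N$, $\eta$ and distinct initial positions. There we write $W=W^N$ and take $\kappa=1/(N\eta)<\kappa_*$.

\subsection{Overtaking and exact conservation laws}\label{s-exact}

\begin{lemma}\label{l-overtake}
System \eqref{e-micro} has a unique global piecewise $C^1$ solution. Vehicles meet finitely many times, and $a$ can overtake $a'$ only if $\nu_a>\nu_{a'}+\kappa$.
\end{lemma}
\begin{proof}
Number the vehicles from the front, and put $y_a=e^{-x_a/\eta}$. As long as the order does not change, the system is linear: $\eta\dot y_a=-\nu_ay_a+\kappa\sum_{a'<a}y_{a'}$. Consequently
\[
\eta\frac d{dt}(y_{a+1}-y_a)=-\nu_{a+1}(y_{a+1}-y_a)+(\nu_a+\kappa-\nu_{a+1})\,y_a .
\]
The last term is negative if the follower belongs to a faster class, and positive otherwise. A gap can close only in the first case, and it can open from zero only in the second. So vehicles that meet have distinct classes, increasing from front to back, and they leave in the reverse order. Each pair is exchanged at most once.
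\end{proof}

For $\xi\in\mathbb C\setminus\{v_1,\dots,v_n\}$ define
\begin{equation}\label{e-Psi}
\Psi_\xi(t,x)=e^{(\xi t-x)/\eta}\prod_{a:\,x_a(t)\le x}\Big(1+\frac\kappa{\nu_a-\xi}\Big).
\end{equation}

\begin{proposition}\label{p-exact}
In the sense of distributions, $\pt\Psi_\xi+\px\big((\xi-W)\Psi_\xi\big)=0$.
\end{proposition}
\begin{proof}
Between vehicles we have $\eta\px W=W$, $\eta\pt\Psi_\xi=\xi\Psi_\xi$ and $\eta\px\Psi_\xi=-\Psi_\xi$, which gives the equation there. Just ahead of vehicle $a$, the relative speed $\xi-W-\dot x_a$ equals $\xi-\nu_a$. Just behind it, it equals $\xi-\nu_a-\kappa$. The ratio of these numbers is the factor in \eqref{e-Psi}, so the Rankine-Hugoniot condition holds. The finitely many meeting points do not contribute.
\end{proof}

For $\xi\in\Xi$ we have $\Psi_\xi=e^{b^N_\xi/\eta}>0$, where $b_\xi^N$ is formed from $\phi^N$ as in Section \ref{s-count}. The function $S_\xi(t,x)=\int_x^\infty\Psi_\xi(t,z)\,dz$ is locally Lipschitz and strictly decreasing in $x$, with $\pt S_\xi=(\xi-W)\Psi_\xi$. We call its level curves \emph{$\xi$-tracers}. They have the following properties.
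\begin{itemize}
\item[(T1)] The integral of $\Psi_\xi$ between two $\xi$-tracers is constant in time.
\item[(T2)] Along vehicle $a$, the derivative of $S_\xi$ is $(\xi-\nu_a)\Psi_\xi$. So a tracer meets each vehicle at most once, its speed is $\xi-W$ elsewhere, and $(\xi-v_i)\phi_i^N$ is non-decreasing along it.
\item[(T3)] Along a $\xi$-tracer, the derivative of $S_{\xi'}$ is $(\xi'-\xi)\Psi_{\xi'}$. So, for tracers issued forward in time from one point, the position increases with $\xi$.
\end{itemize}

\subsection{A uniform bound on the density}\label{s-bound}

\begin{proposition}\label{p-bound}
For every initial configuration, $W(t,x)\le2t^{-1/2}+4V+\kappa$ for all $t>0$ and $x\in\R$.
\end{proposition}
\begin{proof}
In a moving frame we may assume $0\le\nu_a\le V$. We divide space and time by $\eta$, so that the exponent in \eqref{e-Psi} is $\xi t-x$. With $M=\kappa N$, we must show that $W\le2\sqrt{M/t}+4V+\kappa$. Fix $(t,x)$.

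{\bf Step 1.} We derive a representation formula. For any $(s,y)$,
\[
\frac{\Psi_\xi(s,y)}{\Psi_\xi(t,x)}=e^{x-y}e^{-\xi(t-s)}\,\Pi_{s,y}(\xi),\qquad
\Pi_{s,y}=\prod_{a\in\cF}\Big(1+\frac\kappa{\nu_a-\xi}\Big)\prod_{a\in\cS}\Big(1+\frac\kappa{\xi-\nu_a-\kappa}\Big),
\]
where $\cF=\{a:x_a(s)\le y,\ x_a(t)>x\}$ and $\cS=\{a:x_a(s)>y,\ x_a(t)\le x\}$. Define
\[
p_{s,y}(\tau)=-\sum_i\operatorname*{Res}_{\xi=v_i}\ e^{-\xi\tau}\,\Pi_{s,y}(\xi).
\]
Let $L<x$ lie behind all vehicles during $[0,t]$. By Proposition \ref{p-exact},
\[
\int_L^\infty\Psi_\xi(t,z)\,dz=\int_L^\infty\Psi_\xi(0,y)\,dy+\int_0^t\big(\xi-W(s,L)\big)\Psi_\xi(s,L)\,ds .
\]
Multiply by $e^{-\xi\sigma}/\Psi_\xi(t,x)$ and take the residues at the points $v_i$. At $(s,L)$, and at $(t,z)$ with $z<x$, the set $\cF$ is empty, so these terms have no such poles. We obtain, for $\sigma\in\R$,
\begin{equation}\label{e-rep}
q(\sigma):=\int_x^\infty e^{x-z}p_{t,z}(\sigma)\,dz=\int_L^\infty e^{x-y}p_{0,y}(t+\sigma)\,dy .
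\end{equation}

{\bf Step 2.} We prove that $p=p_{0,y}$ satisfies
\begin{equation}\label{e-harnack}
p(\tau)\ge0,\qquad p'(\tau)\le\big(V+\sqrt{M/\tau}\big)\,p(\tau)\qquad\text{for }\tau>0.
\end{equation}
We may assume $\cF\neq\emptyset$. First let $\cS=\emptyset$. For $\xi<0$ we have $\Pi_{0,y}(\xi)=1+\int_0^\infty e^{\xi\tau}p(\tau)\,d\tau$. Thus $\delta_0+p\,d\tau$ is the convolution of the measures $\delta_0+\kappa e^{-\nu_a\tau}d\tau$ on $[0,\infty)$, and $p>0$ on $[0,\infty)$. Moreover,
\[
\partial_\xi\log\Pi_{0,y}=\int_0^\infty e^{\xi\tau}k(\tau)\,d\tau,\qquad
k(\tau)=\sum_{a\in\cF}\big(e^{-\nu_a\tau}-e^{-(\nu_a+\kappa)\tau}\big).
\]
It follows that $\tau p=k+k*p$. Since $k(0)=0$, $k'(0)\le M$ and $k''\le V^2k$, we get
\[
(\tau p)''=k''+k'(0)\,p+k''*p\le Mp+V^2\tau p .
\]
So $\omega=p'/p$ satisfies $\omega'+\omega^2+2\omega/\tau\le V^2+M/\tau$, and it is bounded near $\tau=0$. The function $V+\sqrt{M/\tau}$ satisfies the strict reverse inequality and blows up at $0$. Comparison gives \eqref{e-harnack}.

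In general, every vehicle of $\cF$ has overtaken every vehicle of $\cS$. By Lemma \ref{l-overtake}, the poles $\nu_a$, $a\in\cF$, lie in the half-plane $\operatorname{Re}\xi>\max_{\cS}\nu_a+\kappa$. There, the product over $\cS$ equals $\int e^{-\xi\sigma}\lambda(d\sigma)$, where $\lambda\ge0$ is the convolution of the measures $\delta_0+\kappa e^{(\nu_a+\kappa)\sigma}d\sigma$ on $[0,\infty)$. Hence
\[
p(\tau)=\int p_\cF(\tau+\sigma)\,\lambda(d\sigma),
\]
where $p_\cF$ is the function just studied. This proves \eqref{e-harnack} in general.

{\bf Step 3.} By \eqref{e-rep} and \eqref{e-harnack}, $q'(0)\le(V+\sqrt{M/t})\,q(0)$. We compute both sides from the first integral in \eqref{e-rep}. At $(t,z)$ with $z>x$, the set $\cS$ is empty and $\cF$ consists of the $j(z)$ vehicles in $(x,z]$. The convolution formula gives
\[
p_{t,z}(0)=\kappa j(z),\qquad p_{t,z}'(0)=\kappa^2\binom{j(z)}2-\kappa\sum_{a\in\cF}\nu_a .
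\]
Thus $q(0)=W(t,x)$, and Jensen's inequality yields $q'(0)\ge\frac12W^2-(\frac\kappa2+V)W$. The bound follows.
\end{proof}

\subsection{Convergence to the solution of \eqref{e-cauchy}}

\begin{proof}[Proof of Theorem \ref{t-main}]
We show that every subsequence has a further subsequence converging to the counting function of an entropy solution. Proposition \ref{p-unique} then gives convergence of the whole sequence. Since admissible initial positions exist, this also proves existence. From now on $\kappa$ is the limit of $\kappa_N=1/(N\eta_N)$. Each $\xi\in\Xi$ is an admissible tracer parameter for large $N$.

{\bf Step 1. Compactness.} By Proposition \ref{p-bound}, between times $s<t$ every vehicle, and every tracer with $\xi$ in a given bounded set, moves by at most
\[
d(s,t)=K\int_s^t(1+\tau^{-1/2})\,d\tau ,
\]
with $K$ independent of $N$. A vehicle in $(x,x+\eta]$ contributes at least $\kappa_N/e$ to $W^N(t,x)$. So an interval of length $h$ carries mass at most $C(1+t^{-1/2})(h+\eta)$. As $\phi^0$ is uniformly continuous, the Ascoli-Arzel\`a argument gives a subsequence converging uniformly on every $[0,T]\times\R$ to a counting function $\phi$ with datum $\phi^0$. We have $W^N\rightharpoonup r$, which gives the stated bound on $r$.

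Also $b_\xi^N\to b_\xi$ uniformly. By Laplace's principle, if intervals $J_N$ converge to a compact interval $J$ of positive length, then
\begin{equation}\label{e-laplace}
\eta_N\log\int_{J_N}\Psi_\xi(t,z)\,dz\to\max_Jb_\xi(t,\cdot).
\end{equation}

{\bf Step 2. The limit is ordered.} Let $\phi$ be differentiable at $P=(t,x)$, $t>0$, and let $\tau>0$ be small. Along a subsequence, for every rational $\xi\in\Xi$, the position at time $t+\tau$ of the $\xi$-tracer through $P$ converges to some $X_\xi$. We have $|X_\xi-x|\le C\tau$, where $C=C(\xi,t)$ bounds the speed of the $\xi$-tracers. By (T2) and (T3), $X_\xi$ is non-decreasing in $\xi$ and
\[
(\xi-v_i)\big(\phi_i(t+\tau,X_\xi)-\phi_i(P)\big)\ge0 .
\]

Assume $\px b_\xi(P)\le0$; the other case is symmetric. The $\xi$-tracer through $(t,x+3C\tau)$ has a limit position $X^*>X_\xi$ at time $t+\tau$. By (T1) and \eqref{e-laplace},
\[
\max_{[x,\,x+3C\tau]}b_\xi(t,\cdot)=\max_{[X_\xi,X^*]}b_\xi(t+\tau,\cdot).
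\]
By differentiability, both maxima are attained at the left endpoints up to $o(\tau)$. Hence $b_\xi(t+\tau,X_\xi)=b_\xi(P)+o(\tau)$. Let $u_\xi=\lim(X_\xi-x)/\tau$ along a diagonal sequence $\tau\to0$. Then \eqref{e-ordered} holds for rational $\xi$, and for all $\xi\in\Xi$ by taking one-sided limits.

{\bf Step 3. Maximum and minimum principles.} Fix $\xi\in\Xi$, and write $b=b_\xi$ and $\beta=\beta_\xi$. Apply (T1) and \eqref{e-laplace} to small intervals. For $0\le s<t$ we obtain
\[
b(t,x)\le\max_{|y-x|\le d(s,t)}b(s,y),\qquad b(s,y)\le\max_{|x-y|\le d(s,t)}b(t,x).
\]
We iterate these inequalities on finer and finer partitions of the time axis. In the limit we find, through each point and in each time direction, a curve with modulus of continuity $d$ along which $b$ is at least its value at that point. We call these \emph{upper curves}.

Next we claim that
\begin{equation}\label{e-min}
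b(t,x)\ge\min_{|y-x|\le d(s,t)}b(s,y).
\end{equation}
If not, there is $c>b(t,x)$ such that $b(s,\cdot)>c$ on a slightly larger closed interval. The forward upper curves from its endpoints stay on either side of $x$ up to time $t$, and $b>c$ along them. Let $h=(c-b)_+$ between these curves, and $h=0$ outside. This function is Lipschitz and vanishes for times near $s$. By \eqref{e-parts} and \eqref{e-jac}, $\int h\,\px\beta\,dx$ is non-increasing in time, so it vanishes at time $t$. Therefore $\rho(t,\cdot)=0$, and $\px h(t,\cdot)=1$, a.e.\ on $\{h(t,\cdot)>0\}$. This is impossible, since that set is open, bounded and not empty, and $h$ vanishes on its boundary.

By iterating \eqref{e-min}, we get through each point a backward \emph{lower curve}, along which $b$ is at most its value at that point. If $b(t,x)>b(t,x')$, the backward upper curve from $(t,x)$ and the lower curve from $(t,x')$ never meet. In particular, for $t\le T$:
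\begin{equation}\label{e-mono}
\begin{gathered}
\text{if $b(0,\cdot)$ is monotone on $\{|y|\le R+d(0,T)\}$,}\\
\text{then $b(t,\cdot)$ is monotone in the same sense on $[-R,R]$.}
\end{gathered}
\end{equation}

{\bf Step 4. The limit is a weak solution.} Suppose first $\kappa>0$, and fix $j$, $R$ and $T$. By {\bf (H)}, we can choose $\xi_-<v_j$ and $\xi_+>v_j+\kappa$ so close to $I_j$ that $A(\xi_-,\rho^0)\ge0\ge A(\xi_+,\rho^0)$ on $\{|y|\le R+d(0,T)\}$. By \eqref{e-mono}, the same inequalities hold for $\rho$ on $[0,T]\times[-R,R]$. Subtracting them gives
\[
\sum_{i\ne j}\rho_i\big(\ell_i(\xi_+)-\ell_i(\xi_-)\big)\le\rho_j\big(\ell_j(\xi_-)-\ell_j(\xi_+)\big),
\]
where all coefficients are positive. So $r\le C\rho_j$. Since $A(\xi_-,\rho)\ge0$ implies $r\ge1/C$, the function $1/\rho_j$ is locally bounded. Taking $\xi=\xi_k$ in \eqref{e-ordered}, we see that $-\pt\phi$ solves \eqref{e-flux}.

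Now let $\kappa=0$, and consider a point where \eqref{e-ordered} holds. If $\rho_i=0$, its second relation gives $\pt\phi_i=0$. For each $k$ with $\rho_k>0$, the rational function $A(\cdot,\rho)$ has a zero $\xi_k$ between $v_k$ and its preceding pole (or $-\infty$). Letting $\xi\to\xi_k$ in \eqref{e-ordered} gives $-\sum_{i:\rho_i>0}\pt\phi_i\,\ell_i(\xi_k)=\xi_k$. The vector $F^0(\rho)$ solves the same equations, because $B=(\xi-r)A$. By Lemma \ref{l-interlace}, $-\pt\phi=F^0(\rho)$.

{\bf Step 5. The entropy inequalities.} We use a lap number argument. Fix $\xi\in\Xi$ and a test function $\zeta\ge0$, and let $u=u(\xi,\rho)$. Truncate $b=b_\xi$ from above and below, at levels that it does not reach on the support of $\zeta$. The truncated function, still called $b$, has the same upper and lower curves and solves $\pt b+u\px b=0$. Its total variation $\Theta(t)=\int|\px b(t,\cdot)|\,dx$ is finite for $t>0$.

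Let $0<s<t$ and $\eps>0$. Choose $x_0<\dots<x_m$ such that the values $c_l=b(t,x_l)$ go alternately up and down, with $\sum_l|c_l-c_{l-1}|\ge\Theta(t)-\eps$. From each $(t,x_l)$ draw a backward curve $\gamma_l$: an upper curve at the peaks of this sequence, and a lower curve at its troughs. These curves do not meet. Let $\pi_l$ be the projection onto the segment with endpoints $c_{l-1}$ and $c_l$. Between $\gamma_{l-1}$ and $\gamma_l$ define
\[
H=\sum_{1\le k<l}|c_k-c_{k-1}|+|\pi_l(b)-c_{l-1}|,
\]
and extend $H$ by constants outside the extreme curves. Then $H$ is continuous across the curves, hence Lipschitz on $[s,t]\times\R$, and
\[
\pt H+u\,\px H=0,\qquad|\px H|\le|\px b|,\qquad\int\px H\,dx\ge\Theta(t)-\eps\ \text{ at all times in }[s,t].
\]
It follows that $\Theta$ is non-increasing. It also follows that the integral of $|\px b|-\px H\ge0$ is at most $\eps$ at time $t$, and at most $\Theta(s)-\Theta(t)+\eps$ on $[s,t]$. Apply \eqref{e-parts} to $\zeta$ and $H$, and let $\eps\to0$:
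\[
\Big[\int\zeta\,|\px b|\,dx\Big]_s^t-\int_s^t\!\!\int(\pt\zeta+u\,\px\zeta)\,|\px b|\le C(t-s)\big(\Theta(s)-\Theta(t)\big).
\]
We sum over a partition of a time interval containing the support of $\zeta$, and let its mesh tend to zero. This gives \eqref{e-entropy}.

{\bf Step 6. Strong convergence when $\kappa=0$.} Since $\int w_\eta(y-x)w_\eta(y'-x)\,dx=e^{-|y-y'|/\eta}/(2\eta)$, at all but finitely many times we have
\[
\int(W^N)^2\,dx=\frac1N\sum_aW^N(t,x_a)+\frac{\kappa_N}2=\frac1N\sum_a(\nu_a-\dot x_a)+\frac{\kappa_N}2 .
\]
Moreover,
\[
\frac1N\sum_a\big(x_a(T)-x_a(s)\big)=\sum_i\int\big(\phi_i^N(s,x)-\phi_i^N(T,x)\big)\,dx\ \longrightarrow\ \int_s^T\!\!\int\sum_i\rho_i(v_i-r).
\]
Here the tails of the integrals are uniformly small, because displacements are bounded. Hence $\int_s^T\!\int(W^N)^2\to\int_s^T\!\int r^2$. Together with weak convergence, this proves strong convergence in $L^2$.
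\end{proof}

\begin{remark}
With the speed law $v_i-r$, vehicles move backwards in very dense traffic. For $\kappa=0$ this is excluded by an invariant region. If $v_n<2v_1$ and $\sum_i\rho_i^0/(v_i-V)\le1$, then \eqref{e-mono} with $\xi=V$ preserves this inequality. So $r\le v_1$, and all speeds in the limit are non-negative.
\end{remark}

\section{The nonlocal-to-local limit}\label{s-local}

\begin{proof}[Proof of Theorem \ref{t-local}]
We first let $N\to\infty$ at fixed $\eta$, by an $\infty$-Wasserstein estimate as in \cite{GR}. We then apply Theorem \ref{t-main} and improve the convergence. For densities as well as for particles, writing $\Phi=\sum_i\phi_i$,
\begin{equation}\label{e-Wphi}
W(t,x)=\frac1\eta\int_0^\infty\big(\Phi(t,x+\eta z)-\Phi(t,x)\big)e^{-z}\,dz .
\end{equation}
For densities we also have $\eta\,\px W=W-r$.

{\bf Step 1. Existence at fixed $\eta$.} Let $R=e^{T/\eta^2}\sum_i\|\rho_i^0\|_\infty$. Consider the continuous fields $W$ on $[0,T]\times\R$ with $0\le W\le1/\eta$ and $-R/\eta\le\px W\le1/\eta^2$. Transporting $\rho_i^0$ by $v_i-W$ gives densities with $r\le R$, whose average \eqref{e-Wphi} lies in the same set. By Gronwall's lemma and \eqref{e-Wphi}, this map is a contraction for a supremum norm with an exponential weight in time. Its fixed point is a bounded solution.

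{\bf Step 2. The limit $N\to\infty$.} Let $\rho^\eta$ be any bounded solution, with counting function $\phi^\eta$ and average $W^\eta$. The field $W^\eta$ is Lipschitz in $x$, so $\rho_i^\eta$ is transported by the flow of $v_i-W^\eta$. Choose particles with $\eps_N=\|\phi^N(0,\cdot)-\phi^0\|_\infty\to0$. Let $X_a$ be the integral curve of $\nu_a-W^\eta$ from $x_a(0)$, and put $e(t)=\max_a|x_a(t)-X_a(t)|$. The flows preserve order, so $\|\phi^N(t)-\phi^\eta(t)\|_\infty\le\eps_N+Ce(t)$. By \eqref{e-Wphi},
\[
e(t)\le C_\eta\int_0^t\big(\eps_N+e(s)\big)\,ds .
\]
Hence $\phi^N\to\phi^\eta$ and $W^N\to W^\eta$ uniformly. In particular, $\rho^\eta$ is unique.

Proposition \ref{p-bound} now gives $W^\eta\le2t^{-1/2}+4V$. So on $[0,T]$ all the $\rho^\eta$ are supported in one compact set. Given a sequence $\eta\to0$, choose $N$ so large that $N\eta\to\infty$ and $\|\phi^N-\phi^\eta\|_\infty\to0$. By Theorem \ref{t-main}, $\phi^\eta\to\phi$ uniformly on $[0,T]\times\R$.

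{\bf Step 3. Strong convergence.} Both \eqref{e-nonlocal} and \eqref{e-local} satisfy
\[
\frac d{dt}\int\phi_i\rho_j\,dx=(v_j-v_i)\int\rho_i\rho_j\,dx,\qquad
\frac d{dt}\int x\,r\,dx=\sum_iv_im_i-\int rW\,dx,
\]
with $W=r$ in the local case. The quantities under the time derivatives converge by Step 2. Therefore, on $(0,T)\times\R$,
\[
\iint\rho_i^\eta\rho_j^\eta\to\iint\rho_i\rho_j\quad(i\ne j),\qquad\iint r^\eta W^\eta\to\iint r^2 .
\]
Next, from $r^\eta=W^\eta-\eta\,\px W^\eta$ we get $\int(r^\eta)^2=\int r^\eta W^\eta+\eta^2\int(\px W^\eta)^2$ and
\[
\frac d{dt}\sum_i\int\rho_i^\eta\log\rho_i^\eta\,dx=\int r^\eta\,\px W^\eta\,dx=-\eta\int(\px W^\eta)^2\,dx .
\]
The entropy is bounded below because the supports are bounded. Hence $\eta^2\iint(\px W^\eta)^2\le C\eta$, and $\iint(r^\eta)^2\to\iint r^2$. Subtracting the terms with $i\ne j$, we find $\sum_i\|\rho_i^\eta\|_{L^2}^2\to\sum_i\|\rho_i\|_{L^2}^2$. Since $\rho^\eta\rightharpoonup\rho$, the convergence is strong.
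\end{proof}

\end{document}
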